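\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.05in]{geometry}
\numberwithin{equation}{section}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\p{\partial}
\newcommand{\bt}{{\bf t}}
\newcommand{\bto}{{\bf t}_{\rm o}}
\newcommand{\bte}{{\bf t}_{\rm e}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}

\begin{document}

\title{Kadomtsev-Petviashvili tau-functions at zero even times
and the hierarchies of types B and C}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a tau-function of the Kadomtsev-Petviashvili hierarchy is determined by its
restriction to zero even times, up to equivalence and the change of sign of the even times.
The reconstruction is explicit. The known square root relations between the KP, BKP and CKP
tau-functions are shown to have a strong converse: if the square root of the restriction solves
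just the first equation of the BKP or CKP hierarchy, then the solution is of type B (up to the
same change of sign) or C, with exceptions which are listed. We also prove that any other ordinary
differential relation between the first two coefficients of the $L$-operator, imposed for all odd
times, forces the solution to obey an equation in $1+1$ dimensions.
\end{abstract}

\tableofcontents

\section{Introduction}

The hierarchies of types B and C (BKP and CKP) go back to the papers \cite{DJKM81,DJKM82,DJKM83}.
They are obtained from the Kadomtsev-Petviashvili (KP) hierarchy by putting the even times
$\bte =\{t_2,t_4,\ldots\}$ equal to zero and imposing a symmetry condition on the $L$-operator.
Their place inside the KP hierarchy was described in terms of tau-functions by Zabrodin \cite{Z21}.
If a KP tau-function $\tau$ is of type B or C, then $f=\sqrt{\tau |_{\bte =0}}$ is the BKP or CKP
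tau-function. Moreover, after passing to an equivalent $\tau$, one has
\beq\label{i1}
(\p_{t_2}+c\,\p_{t_1}^2)\log \tau \Bigr |_{\bte =0}=0,
\eeq
with $c=1$ for type B (see also \cite{N92}) and $c=0$ for type C.

Less is known in the opposite direction. Krichever and Zabrodin \cite{KZ20} proved that
(\ref{i1}) with $c=0$ is sufficient for type C. For type B, equation (\ref{i1}) appears in \cite{Z21}
as the first of infinitely many constraints. For theta-functions of smooth curves, Krichever \cite{K21}
showed that the $t_1$-derivative of (\ref{i1}) with $c=0$, imposed along $t_1$ and $t_3$ only, forces the
curve to have an involution. Dimakis and M\"uller-Hoissen \cite{DMH} wrote the first odd flows
as a system for two functions and observed that the substitution corresponding to (\ref{i1})
reduces it to one equation if $c=0,\pm 1$. The square root relations were further studied in
\cite{vdL21,KvdL22,AHH,Z25}, starting from solutions of type B or C.

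In this paper we start from an arbitrary KP tau-function. We show that $f$ determines it up to
equivalence and the reflection $\bte \to -\bte$ (Theorem \ref{T1}). The formula which recovers the
wave function contains the known BKP and CKP formulas as special cases. It implies that the single
constraint (\ref{i1}) with $c=1$ is sufficient for type B, and that $f$ is a BKP or CKP tau-function
only in the known situations (Theorem \ref{T2}).

We then weaken the assumptions in two steps. First, we find all solutions which satisfy the
$t_1$-derivative of (\ref{i1}), for every complex $c$ (Theorem \ref{T3}). As a result, one partial
differential equation for $f$ is enough to recognize the type B or C. The only exceptions are
operators with constant coefficients and, for type C, solutions of the Korteweg-de Vries (KdV)
hierarchy with a changed spectral parameter. Second, we allow an arbitrary polynomial relation
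between the first two coefficients of $L$ and their $t_1$-derivatives. Unless the solution obeys
a differential equation in $t_1,t_3$ alone, it is again of type B (up to the reflection) or C
(Theorem \ref{T4}).

\section{The KP hierarchy}

Let us fix the notation and list the standard facts to be used; see \cite{DJKM83} and
\cite[section 2]{Z21}. The times are $\bt =\{t_1,t_2,\ldots\}$, the odd ones are denoted by $\bto$,
and $x=t_1$. A prime means $\p_x$ and a dot means $\p_{t_3}$. A tau-function is a formal power series
$\tau \in \CC [[\bt ]]$ with $\tau (0)\neq 0$ which satisfies the KP bilinear identity. (For a
polynomial or analytic tau-function which vanishes at the origin one first shifts $x$.) We put
$$
F=\log \tau ,\qquad F_{ij\ldots}=\p_{t_i}\p_{t_j}\cdots F,\qquad
u=F_{11},\quad w=F_{12},\quad r=F_{13}.
$$
The $L$-operator and the wave operator $W=1+\xi_1\p_x^{-1}+\ldots$ satisfy
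\beq\label{lax}
L=W\p_xW^{-1}=\p_x+u_1\p_x^{-1}+u_2\p_x^{-2}+\ldots ,\qquad
\p_{t_k}L=[B_k,L],\quad B_k=(L^k)_+ .
\eeq
Here $u_1=u$, $2u_2+u_1'=w$ and
\beq\label{B23}
B_2=\p_x^2+2u,\qquad B_3=\p_x^3+3u\p_x+\tfrac32 (u'+w).
\eeq
The zero curvature equation $\dot B_2-[B_3,B_2]=\p_{t_2}B_3$ is the KP equation
\beq\label{kp}
3\p_{t_2}w=4\dot u-u'''-12uu'.
\eeq
The Lax equations determine $L(\bt )$ from its value at $t_2=t_3=\ldots =0$. In turn, $L(\bt )$ determines
$\tau$ up to equivalence, i.e., up to the exponential of a linear function of the times.

Let $\xi (\bt ,z)=\sum_k t_kz^k$ and $[z^{-1}]=\{z^{-1},\frac12 z^{-2},\frac13 z^{-3},\ldots\}$. We need
the wave function at the point $z$ and the adjoint wave function at the point $-z$:
\beq\label{psi}
\begin{aligned}
\psi &=We^{\xi (\bt ,z)}=e^{\xi (\bt ,z)}\,\frac{\tau (\bt -[z^{-1}])}{\tau (\bt )},\\
\varphi &=(W^{\dag})^{-1}e^{-\xi (\bt ,-z)}=e^{-\xi (\bt ,-z)}\,\frac{\tau (\bt +[-z^{-1}])}{\tau (\bt )},
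\end{aligned}
\eeq
where $\dag$ is the formal adjoint. They solve the linear problems
\beq\label{lin}
\begin{aligned}
\p_{t_2}\psi &=\psi ''+2u\psi , &\qquad \dot \psi &=\psi '''+3u\psi '+\tfrac32 (u'+w)\psi ,\\
\p_{t_2}\varphi &=-\varphi ''-2u\varphi , & \dot \varphi &=\varphi '''+3u\varphi '+\tfrac32 (u'-w)\varphi .
\end{aligned}
\eeq
The logarithmic derivatives
$$
p=\psi '/\psi ,\qquad q=\varphi '/\varphi
$$
are Laurent series of the form $z-uz^{-1}+O(z^{-2})$. The series $p$ fixes $W$ up to a right
factor with $x$-independent coefficients, so the data $p$ and $L$ are equivalent. In the same way $q$
is equivalent to $-L^{\dag}=(W^{\dag})^{-1}\p_xW^{\dag}$.

The reflected series
\beq\label{refl}
\tau^*(\bt )=\tau (t_1,-t_2,t_3,-t_4,\ldots )
\eeq
is also a tau-function (change $z\to -z$ in the bilinear identity). At $\bte =0$ the reflection
interchanges $\psi$ and $\varphi$, sends $L$ to $-L^{\dag}$ and changes the sign of $w$. We say that
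$\tau$ is {\it of type B} if $L^{\dag}=-\p_xL\p_x^{-1}$ at $\bte =0$, and {\it of type C} if
$L^{\dag}=-L$ at $\bte =0$.

\section{The KP tau-function at zero even times}

\subsection{The product of the wave functions}

The shift $[z^{-1}]-[-z^{-1}]=2[z^{-1}]_{\rm o}$, where
$[z^{-1}]_{\rm o}=\{z^{-1},0,\frac13z^{-3},0,\ldots\}$, does not change the even times. We write
$\Delta g=g(\bt -2[z^{-1}]_{\rm o})-g(\bt )$ and introduce
\beq\label{S}
S=e^{\sigma},\qquad \sigma =2\xi (\bto ,z)+\Delta F .
\eeq
Two simple remarks will be used repeatedly.
\begin{itemize}
\item[(a)] If $g$ is a Laurent series in $z^{-1}$ and $(e^{2\xi (\bto ,z)}g)'=0$, then $g=0$.
This is seen from the leading term of $2zg+g'$.
\item[(b)] If $g\in \CC [[\bto ]]$ and $\Delta g=0$, then $g$ is constant. Indeed, the coefficients of
$z^{-1},z^{-3},\ldots$ give in turn $\p_{t_1}g=0$, $\p_{t_3}g=0$, and so on.
\end{itemize}

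The differential Fay identity at the points $z$ and $-z$ states that
\beq\label{S1}
S'=2z\psi \varphi
\eeq
(it is used in this form in \cite{KZ20}). Thus $S$ is a squared eigenfunction potential in the sense of
\cite{O93}, and its time derivatives are given by the usual formulas
\beq\label{S2}
\p_{t_2}S=2z(\psi '\varphi -\psi \varphi '),\qquad
\dot S=2z(\psi ''\varphi -\psi '\varphi '+\psi \varphi ''+3u\psi \varphi ).
\eeq
To check them, note that the $x$-derivatives of the two sides agree by (\ref{lin}) and (\ref{S1}), and apply (a).

Let us set
\beq\label{not}
v=\sigma '=2z+\Delta F_1,\qquad y=v'/v,\qquad \rho =p+q,\qquad \eta =p-q.
\eeq
Taking the logarithmic derivative of (\ref{S1}) and dividing (\ref{S2}) by (\ref{S1}), we obtain
\beq\label{main}
\rho =v+y,\qquad v\eta =\p_{t_2}\sigma =\Delta F_2,\qquad \dot \sigma =vE,
\eeq
where
\beq\label{E}
E=\rho '+\tfrac14\rho^2+\tfrac34\eta^2+3u
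=3u+\tfrac14v^2+\tfrac32v'+y'+\tfrac14y^2+\tfrac34\eta^2 .
\eeq
The last equation in (\ref{main}) can be solved for $\eta^2$:
\beq\label{weiss}
3v^2\eta^2=4v\dot \sigma -4vv''+3v'^2-v^4-6v^2(2u+v').
\eeq
A relation of this form is known from the singular manifold analysis of the KP equation \cite{W83}.
What matters for us is that, for the particular potential (\ref{S}), its right hand side involves
neither shifts nor derivatives in the even times.

\subsection{The reconstruction of the wave function and the tau-function}

From now on all quantities are taken at $\bte =0$ (after the differentiations), unless we say otherwise. Put
\beq\label{f}
f(\bto )=\sqrt{\tau (t_1,0,t_3,0,\ldots )},\qquad
\chi =S^{1/2}=e^{\xi (\bto ,z)}\,\frac{f(\bto -2[z^{-1}]_{\rm o})}{f(\bto )} .
\eeq
Then $u=2\p_x^2\log f$, $v=2\chi '/\chi$ and $y=v'/v$ are expressed through $f$ only.

\begin{theorem}\label{T1}
For any KP tau-function one has
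\beq\label{rec}
\frac{\psi '}{\psi}=\frac{v+y+\eta}{2},\qquad \frac{\varphi '}{\varphi}=\frac{v+y-\eta}{2},\qquad
\eta^2=y^2+\frac43\,\frac{\dot \chi -\chi '''-3u\chi '}{\chi '} .
\eeq
Two KP tau-functions $\tau$ and $\tilde \tau$ coincide at $\bte =0$ if and only if
$\tilde \tau =e^{\ell}\tau$ or $\tilde \tau =e^{\ell}\tau^*$, where $\ell =\sum_k\ell_kt_{2k}$
with constant $\ell_k$.
\end{theorem}

The first two formulas follow from $p+q=v+y$. The third one is (\ref{weiss}), because
$$
2\chi^{-1}(\dot \chi -\chi '''-3u\chi ')=\dot \sigma -v''-\tfrac32vv'-\tfrac14v^3-3uv .
$$
Suppose that $\tilde \tau =\tau$ at $\bte =0$. Then $\tilde \eta^2=\eta^2$. The ring
$\CC [[\bto ]]((z^{-1}))$ has no zero divisors, so $\tilde \eta =\pm \eta$, with one sign for all
$z$ and $\bto$. The reflection changes the sign of $\eta$. Replacing $\tau$ by $\tau^*$ if necessary,
we get $\tilde p=p$, i.e., $\tilde L=L$ at $\bte =0$. By the Lax equations $\tilde L=L$ for all $\bt$,
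and so the two tau-functions are equivalent. Their ratio equals $1$ at $\bte =0$, hence it is
of the form $e^{\ell}$. The converse is obvious.

Theorem \ref{T1} resembles Loewy's theorem \cite{L86}, by which the principal minors of a sufficiently
non-degenerate matrix determine it up to diagonal similarity and transposition. In our case no
non-degeneracy condition is needed.

\subsection{The equations in the times $t_1$, $t_3$, $t_5$}

To expand the identities in $z^{-1}$, it is convenient to make the shift $\bt \to \bt +[z^{-1}]_{\rm o}$.
It turns $\Delta$ into $-2\sinh (z^{-1}\p_{t_1}+\frac13z^{-3}\p_{t_3}+\ldots )$, and we have
\beq\label{exp}
\begin{aligned}
v&\to 2z\bigl (1-uz^{-2}-mz^{-4}-\tilde mz^{-6}+\ldots \bigr ),\\
\dot \sigma &\to 2z^3\bigl (1-rz^{-4}-(\tfrac13F_{33}+\tfrac16r'')z^{-6}+\ldots \bigr ),\\
2u+v'&\to 2u+u''z^{-2}+(\tfrac1{12}u''''+\tfrac23r'')z^{-4}+\ldots ,\\
v\eta &\to -2wz^{-1}+\ldots ,
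\end{aligned}
\eeq
where
$$
m=\tfrac13r+\tfrac16u'',\qquad \tilde m=\tfrac15F_{15}+\tfrac16r''+\tfrac1{120}u''''.
$$
The terms of order $z^4$, $z^2$ and $z^0$ in (\ref{weiss}) cancel. The terms of order $z^{-2}$ give
\beq\label{I}
\begin{aligned}
9F_{15}&=5F_{33}+5r''+15ur+Z,\\
Z&=-u''''-15uu''-15u^3+\tfrac{45}{4}(w^2-u'^2).
\end{aligned}
\eeq
Like (\ref{weiss}), this holds for all values of the even times. Applying $\p_{t_2}$ and using (\ref{kp}), we get
\beq\label{II}
\begin{aligned}
9\p_{t_5}w&=5F_{233}+5\dot w''+15(w'r+u\dot w+2wr')+Y,\\
Y&=-w'''''-15w'u''-15uw'''-45u^2w'-\tfrac{15}{2}w(u'''+12uu')-\tfrac{45}{2}u'w''.
\end{aligned}
\eeq
Equation (\ref{II}) and the $x$-derivative of (\ref{I}) form the odd KP system of \cite{DMH}. In terms of $f$ and
the Hirota operators $D_k$, equation (\ref{I}) reads
\beq\label{hir}
\bigl (D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5\bigr )f\cdot f=\tfrac{45}{4}\,(w^2-u'^2)f^2 .
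\eeq

\section{The BKP and CKP hierarchies and the KP hierarchy}

\subsection{The first constraint and the square root of the tau-function}

We recall the following facts from \cite[sections 3 and 4]{Z21}. Let $f(\bto )$ be given, define $\chi$ by the
second formula in (\ref{f}), and put $S=\chi^2$, $u=2\p_x^2\log f$. If $f$ is a BKP tau-function, then
its wave function is $\chi$, and
\beq\label{linB}
\dot \chi =\chi '''+3u\chi '.
\eeq
If $f$ is a CKP tau-function, then its wave function is $\Psi =(S'/2z)^{1/2}$, and
\beq\label{linC}
\dot \Psi =\Psi '''+3u\Psi '+\tfrac32u'\Psi .
\eeq
Finally, if $\tau$ is of type B (respectively, C), then the function $f$ in (\ref{f}) is a BKP
(respectively, CKP) tau-function.

\begin{theorem}\label{T2}
Let $\tau$ be a KP tau-function and let $f$ be given by (\ref{f}).
\begin{itemize}
\item[\rm (i)] $\tau$ is of type B if and only if $F_2+F_{11}$ is constant at $\bte =0$.
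\item[\rm (ii)] $\tau$ is of type C if and only if $F_2$ is constant at $\bte =0$.
\item[\rm (iii)] $f$ is a BKP tau-function if and only if $\tau$ or $\tau^*$ is of type B.
\item[\rm (iv)] $f$ is a CKP tau-function if and only if $\tau$ is of type C.
\end{itemize}
\end{theorem}

The constants in (i) and (ii) can be removed by passing to an equivalent tau-function. Part (ii) is the
theorem of \cite{KZ20}, for which we get a short proof: type C means that $p=q$, by (\ref{main}) this is
the same as $\Delta F_2=0$, and it remains to use (b).

Let us prove (i). The operator $\p_xL\p_x^{-1}$ has the wave function $z^{-1}\psi '$, so type B means that
$q=p+p'/p$. On the other hand, (\ref{main}) gives
$$
\Delta (F_2+F_{11})=v(\eta +y),
$$
so by (b) the constraint in (i) means that $\eta =-y$. If $\eta =-y$, then $p=v/2$ and $q=v/2+y=p+p'/p$.
Conversely, if $q=p+p'/p$, then $\varphi =g\psi '$ with $g'=0$. From (\ref{S1}) and (a) we get
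$S=zg\psi^2$. Hence $v=2p$ and $\eta =-p'/p=-y$.

In (iii) and (iv) only the ``only if'' parts are new. If $f$ is a BKP tau-function, then (\ref{linB}) and
(\ref{rec}) give $\eta =\pm y$. Thus $\eta =-y$ for $\tau$ or for $\tau^*$. If $f$ is a CKP
tau-function, then (\ref{linC}) implies $\p_{t_3}\Psi^2=(2\Psi \Psi ''-\Psi '^2+3u\Psi^2)'$. Using (a) and
$\Psi '/\Psi =\rho /2$, we obtain
$$
\dot S=S'\bigl (\rho '+\tfrac14\rho^2+3u\bigr ).
$$
Since $\dot S=S'E$, comparison with (\ref{E}) shows that $\eta =0$.

Note that the choices $\eta =-y$ and $\eta =0$ in (\ref{rec}) give back the BKP and CKP wave functions
$\chi$ and $\Psi$, up to $x$-independent factors.

\subsection{The first equation of the hierarchy}

Now we impose only the $x$-derivative of (\ref{i1}), with an arbitrary $c\in \CC$:
\beq\label{weak}
w+cu'=0\qquad \mbox{at $\bte =0$, for all $\bto$}.
\eeq
This is a condition on $B_3$ alone. For $c=1$ it says that $B_3\cdot 1=0$, and for $c=0$ it says that $B_3^{\dag}=-B_3$.
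By (\ref{hir}), one of the tau-functions $\tau$, $\tau^*$ satisfies (\ref{weak}) if and only if
\beq\label{Ec}
\bigl (D_1^6-5D_1^3D_3-5D_3^2+9D_1D_5\bigr )f\cdot f=45(c^2-1)\,(\p_x^3\log f)^2f^2 .
\eeq
This is the BKP equation for $c^2=1$ and the CKP equation for $c=0$.

\begin{theorem}\label{T3}
Let a KP tau-function $\tau$ satisfy (\ref{weak}). Then either $L$ has constant coefficients or one of the following holds:
\begin{itemize}
\item[\rm (i)] $c=1$ and $\tau$ is of type B;
\item[\rm (ii)] $c=-1$ and $\tau^*$ is of type B;
\item[\rm (iii)] $c=0$ and $\tau$ is of type C;
\item[\rm (iv)] $c=0$ and $[B_2,L]=0$.
\end{itemize}
\end{theorem}

In the case (iv) we have $\p_{t_2}w=0$, so $u$ solves the KdV equation $4\dot u=u'''+12uu'$. Together with
Theorem \ref{T2} we obtain the following statement about the square root $f$ of a restricted KP tau-function.
{\it If $f$ solves the BKP equation and $u$ is not constant, then $f$ solves the whole BKP hierarchy. If $f$ solves
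the CKP equation and $u$ does not solve the KdV equation, then $f$ solves the whole CKP hierarchy. If $f$
solves (\ref{Ec}) with $c\neq 0,\pm 1$, then $u$ is constant.}

The proof of the theorem takes the rest of this section. Put
$$
G=F_2+cF_{11},\qquad \gamma =\Delta G=v\eta +cv',\qquad \ep =\gamma /v,\qquad \kappa =c(c^2-1).
$$
By (\ref{weak}), $G$ and $\gamma$ do not depend on $x$. Therefore
\beq\label{rules}
\eta =\ep -cy,\qquad \ep '=-\ep y,\qquad v'=vy .
\eeq
If $\gamma =\kappa =0$, then $G$ is constant and Theorem \ref{T2} gives (i), (ii) or (iii). So we assume
from now on that $\gamma \neq 0$ or $\kappa \neq 0$. Let $\KK$ be the field of fractions of $\CC [[t_3,t_5,\ldots ]]$.
We regard functions of $\bto$ as elements of $\KK [[x]]$.

Everything will be deduced from the identity
\beq\label{master}
\dot \gamma =\tfrac12\kappa \,v\,(3yy'+y^3)'+3\gamma \Lambda ',
\eeq
where
\beq\label{Lam}
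\Lambda =2u+v'+\tfrac14v^2+\tfrac12(1-c^2)y'+\tfrac14(1+3c^2)y^2-c\ep y+\tfrac14\ep^2 .
\eeq
Let us derive it. From (\ref{main}) we have $\dot v=(vE)'=vJ$ with $J=E'+yE$. From (\ref{lin}) we have
$\dot \eta =\Theta '$ with
$$
\Theta =\frac{\dot \psi}{\psi}-\frac{\dot \varphi}{\varphi}
=\eta ''+\tfrac32(\rho \eta )'+\tfrac34\rho^2\eta +\tfrac14\eta^3+3u\eta -3cu'.
$$
Hence
$$
\dot \gamma =\eta vJ+v\Theta '+c(vJ)'=\gamma J+v(\Theta +cJ)'.
$$
Substituting $\rho =v+y$ and (\ref{rules}), we find
\begin{align*}
E&=3u+\tfrac14v^2+\tfrac32v'+y'+\tfrac14(1+3c^2)y^2-\tfrac32c\ep y+\tfrac34\ep^2,\\
\Theta +cJ&=\tfrac12\kappa (3yy'+y^3)+\ep X,\qquad X=E+\tfrac12\bigl (v^2-\ep^2-(1+3c^2)y'\bigr ).
\end{align*}
Since $v(\ep X)'=\gamma (X'-yX)$, the terms of $\dot \gamma$ which contain the factor $\gamma$ add up to
$\gamma \bigl (E'+X'+y(E-X)\bigr )$. Finally, $y(E-X)=\frac14\bigl ((1+3c^2)y^2-v^2-\ep^2\bigr )'$,
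and we arrive at (\ref{master}).

\subsubsection{The case $u''=0$}\label{sec:lin}

We claim that in this case $L$ has constant coefficients. Since $v'''=\Delta u''=0$, the series $v$ is a
polynomial in $x$ of degree $d\leq 2$ over $\KK ((z^{-1}))$. Thus (\ref{master}) is an identity between
rational functions of $x$, and its left hand side does not depend on $x$.

Suppose that $d=1$ or $d=2$, and expand at $x=\infty$. Then $y\sim d/x$ and
$3yy'+y^3\sim d^2(d-3)x^{-3}$, so $v(3yy'+y^3)'$ has degree exactly $d-4$. Next,
$\Lambda =\frac14v^2+O(x)$, so $\Lambda '$ has degree $2d-1>0$. If $\gamma \neq 0$, the right hand side of
(\ref{master}) has positive degree. If $\gamma =0$ and $\kappa \neq 0$, it is non-zero while the left hand
side vanishes. Both are impossible, so $d=0$.

Then $y=0$ and $p=\frac12(v+\ep )$ does not depend on $x$. The equation $\psi '=p\psi$ gives
$\p_xW=Wp(\p_x)$, i.e., $\p_x=p(L)$. Therefore $L$ commutes with $\p_x$, and by the Lax equations its
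coefficients are constant.

\subsubsection{The case $c=0$}

Here $\gamma \neq 0$, and (\ref{master}) says that $\Lambda '=\mu$, where $\mu =\dot \gamma /(3\gamma )$ does not
depend on $x$. Since $p=\frac12(v+y+\ep )$, formula (\ref{Lam}) can be written as
$\Lambda =p'+p^2+2u-\frac12\gamma$. This means that
\beq\label{C1}
(B_2-\lambda -\mu x)\psi =0,\qquad \lambda ,\mu \in \KK ((z^{-1})).
\eeq
From $B_2\psi /\psi =\p_{t_2}\log \psi =z^2+O(z^{-1})$ we see that $\mu =O(z^{-1})$.

The function $\psi$ is annihilated by the commutator of the operator in (\ref{C1}) with $\p_{t_3}-B_3$.
For $w=0$ we have $\dot B_2-[B_3,B_2]=\p_{t_2}B_3=\frac32\p_{t_2}w$. Also
$[B_3,x]\psi =3(\p_x^2+u)\psi =3(\lambda +\mu x-u)\psi$. Therefore
$$
\tfrac32\p_{t_2}w-\dot \lambda -\dot \mu x+3\mu (\lambda +\mu x-u)=0 .
$$
Two $x$-derivatives give $\p_{t_2}w''=2\mu u''$. The left hand side does not depend on $z$ and the right
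hand side is $O(z^{-1})$, so $\mu u''=0$. If $u''=0$, we use section \ref{sec:lin}. If $\mu =0$, then
(\ref{C1}) gives $B_2=\lambda (L)$, which is the case (iv).

\subsubsection{The case $c=\pm 1$}

The reflection changes the sign of $c$, so we may take $c=1$. Again $\gamma \neq 0$ and $\Lambda '=\mu$
does not depend on $x$. We will show that $u''=0$. Now $q=\frac12(v-\ep )+y$, and (\ref{Lam}) becomes
$\Lambda =q^2+2u+\frac12\gamma$. Thus
\beq\label{B1}
q^2=\lambda +\mu x-2u,\qquad \lambda ,\mu \in \KK ((z^{-1})).
\eeq
By (\ref{psi}) and (\ref{lin}), $q'+q^2+2u=-\p_{t_2}\log \varphi =z^2+wz^{-1}+O(z^{-2})$. Since
$q'=-u'z^{-1}+O(z^{-2})$ and $w=-u'$, we get $\lambda =z^2+O(z^{-2})$ and $\mu =O(z^{-2})$.

The $t_3$-equation for $\varphi$ gives $\dot q=(q''+3qq'+q^3+3uq+3u')'$. Since $qq'+u'=\mu /2$, this simplifies to
$\dot q=q'''+3uq'+\frac32\mu q$. Multiplying by $2q$, we have
$$
\p_{t_3}q^2=(q^2)'''-3(q'^2)'+3u(q^2)'+3\mu q^2 .
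$$
Substitute (\ref{B1}) and differentiate twice:
$$
3\bigl ((q'^2)'''+\mu u''\bigr )=2(\dot u-u'''-3uu')''.
$$
The left hand side is $O(z^{-2})$ and the right hand side does not depend on $z$. Hence
\beq\label{B2}
(q'^2)'''+\mu u''=0 .
\eeq
We expand this in the local parameter $s=\lambda^{-1/2}=z^{-1}+\ldots$. Put $b=u'$ and
$\mu =\sum_{j\geq 2}\mu_js^j$ with $\mu_j\in \KK$. By (\ref{B1}),
$$
q'^2=\frac{s^2(b-\mu /2)^2}{1-2us^2+\mu xs^2}.
$$
The coefficients of $s^2$ and $s^4$ in (\ref{B2}), integrated once, are
\beq\label{B3}
(b^2)''=a_0-\mu_2b=:l,\qquad 2ul+10b^2b'-\mu_2b''+\mu_4b=a_1,
\eeq
with $a_0,a_1\in \KK$. (The first equation has been used in the second one.)

Suppose that $b'\neq 0$. Then $b$ is transcendental over $\KK$, so relations in $\KK (b)$ are identities of
rational functions. The first equation in (\ref{B3}) has the integral
$$
b'^2=R(b)=-\frac{\mu_2b}{3}+\frac{a_0}{2}+\frac{a_2}{b^2},\qquad a_2\in \KK ,
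$$
and $b''=\frac12R_b$, where the subscript means the $b$-derivative.

If $l\neq 0$, the second equation in (\ref{B3}) gives $u=U-5Vb'$, where
$$
U=\frac{a_1-\mu_4b+\frac12\mu_2R_b}{2l},\qquad V=\frac{b^2}{l}.
$$
Differentiating in $x$ and squaring, we get
$$
\bigl (b+5V_bR+\tfrac52VR_b\bigr )^2=U_b^2R .
$$
As $b\to \infty$, the expression in the brackets behaves as $\frac72b$ if $\mu_2\neq 0$ and as $6b$ if $\mu_2=0$.
The right hand side is $O(b)$, which is a contradiction.

If $l=0$, then $\mu_2=a_0=0$ and $bb'=e$ with a non-zero $e\in \KK$. It follows that
\beq\label{cusp}
\p_x=\frac{e}{b}\,\p_b\quad \mbox{on $\KK (b)$},\qquad u-\frac{b^3}{3e}\in \KK .
\eeq
For $\mu_2=0$ the coefficient of $s^6$ in (\ref{B2}) is $(4u^2b^2-\mu_4b)'''+\mu_6b'=0$. The polynomial
$u^2b^2$ has degree $8$ in $b$. Its third $x$-derivative has a non-zero term $b^2$, which nothing
can cancel. This is again a contradiction. Thus $u''=0$, and section \ref{sec:lin} applies.

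\subsubsection{The case $c\neq 0,\pm 1$}

Now $\kappa \neq 0$, and once more it is enough to show that $u''=0$. We shift the times in (\ref{master}) as in (\ref{exp}). Then
\begin{gather*}
\gamma \to gz^{-3}+O(z^{-5}),\qquad y\to -u'z^{-2}-(m'+uu')z^{-4}+\ldots ,\\
\Lambda \to z^2+\bigl (u^2-2m+\tfrac12(1+c^2)u''\bigr )z^{-2}+\ldots ,
\end{gather*}
where $g=-\frac23\dot G\in \KK$ and $m'=\frac13\dot u+\frac16u'''$. Put $P=u'^2$. The terms of order $z^{-3}$
and $z^{-5}$ give
\beq\label{G1}
\tfrac32\kappa P''=\dot g,
\eeq
\beq\label{G2}
\kappa \Bigl (3(u'm'+uP)''-(u'^3)'-\tfrac32uP''\Bigr )+3g\Bigl (2uu'-2m'+\tfrac12(1+c^2)u'''\Bigr )\in \KK .
\eeq
By (\ref{G1}), $P$ is a polynomial in $x$ of degree at most $2$.

Suppose that the degree is $2$. Then $g\neq 0$ by (\ref{G1}). The series $u$ and $\dot u$ are primitives of the algebraic
functions $\sqrt P$ and $\dot P/(2\sqrt P)$. So all Taylor coefficients in (\ref{G2}) lie in a subfield of
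$\KK$ which is finitely generated over $\mathbb{Q}$. We embed this subfield in $\CC$. The series then converge
and can be continued analytically to $x\to \infty$ along a ray. There $u'\sim \alpha x$ with
$\alpha \neq 0$, $u\sim \frac12\alpha x^2$ and $\dot u=O(x^2)$. The term $6guu'$ in (\ref{G2}) grows as $x^3$,
while all the other terms are $O(x^2)$. This is impossible.

Suppose that the degree is $1$. Then (\ref{cusp}) holds for $b=u'$ and $e=P'/2$, and both $u$ and $\dot u$ are
polynomials in $b$. The expression (\ref{G2}) is a Laurent polynomial in $b$. It contains the term
$\frac12\kappa (u'u''')''=-4\kappa e^4b^{-6}$, while the other terms are $O(b^{-3})$ at $b=0$. This is impossible too.

Therefore $P'=0$ and $u''=0$. Theorem \ref{T3} is proved.

\section{General differential constraints}

The constraint (\ref{weak}) is linear. We now replace it by an arbitrary relation
\beq\label{Phi}
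\Phi (u,u',u'',\ldots ;w,w',w'',\ldots )=0\qquad \mbox{at $\bte =0$, for all $\bto$},
\eeq
where $\Phi$ is a non-zero polynomial with constant coefficients. Equivalently, this is a differential
relation between $u_1$ and $u_2$. It need not be homogeneous or solvable for $w$.

Reductions to $1+1$ dimensions provide many such relations, so they have to be set aside. We call a solution
{\it generic} if the series $\p_x^i\p_{t_3}^ju$ ($i,j\geq 0$) at $\bte =0$ are algebraically independent over $\CC$.
In other words, $u$ satisfies no polynomial differential equation in $x,t_3$ with constant coefficients.

Generic solutions of types B and C exist. Indeed, for these types the initial values of $u_1,u_3,u_5,\ldots$
are free, and each $u_{2j}$ is a differential polynomial in the preceding coefficients \cite{DJKM81}.
The Lax equation shows that $\p_{t_3}^ju-3^j\p_x^ju_{2j+1}$ is a differential polynomial in
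$u_1,\ldots ,u_{2j}$. So it is enough to take the initial values algebraically independent together with all their derivatives.

\begin{theorem}\label{T4}
A generic solution of the KP hierarchy satisfies a relation of the form (\ref{Phi}) if and only if
$\tau$ is of type B, $\tau^*$ is of type B, or $\tau$ is of type C.
\end{theorem}

In the three listed cases $w=-u'$, $w=u'$ and $w=0$ respectively. To prove the converse, we compare the
linearization of (\ref{Phi}) with the linearizations of (\ref{I}) and (\ref{II}).

\subsection{The linearized equations}

Let ${\cal E}$ be the field of fractions of $\CC [[\bto ]]$ and let $\Omega$ be its space of K\"ahler
differentials over $\CC$. The derivations $\p_{t_k}$ act on $\Omega$ and commute with $d$. In particular,
$\Omega$ is a left module over the ring ${\cal E}[\p_x]$. Let ${\cal P}={\cal E}((\p_x^{-1}))$ be the skew field
of pseudo-differential operators and put $\hat \Omega ={\cal P}\otimes_{{\cal E}[\p_x]}\Omega$.
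The derivations $\p_{t_3}$ and $\p_{t_5}$ extend to $\hat \Omega$ by the Leibniz rule.

For a generic solution the differentials $d(\p_{t_3}^ju)$ are linearly independent over ${\cal E}[\p_x]$.
They remain independent over ${\cal P}$, because ${\cal P}$ contains the Ore field of fractions of
${\cal E}[\p_x]$ and is therefore flat. Hence the elements
$$
\omega_j=d(\p_{t_3}^jF_1)=\p_x^{-1}d(\p_{t_3}^ju),\qquad j\geq 0,
$$
are linearly independent over ${\cal P}$. Note that $du=\p_x\omega_0$ and $dr=\omega_1$.

Choose $\Phi$ in (\ref{Phi}) of the smallest degree. Applying $d$, we get $A\,du+B\,dw=0$ with
differential operators $A$ and $B$. They are not both zero, by the choice of $\Phi$. Since $\omega_0\neq 0$, we have $B\neq 0$, and
$$
dw=N\omega_0,\qquad N=-B^{-1}A\p_x\in {\cal P}.
$$
Let $\equiv$ denote equality modulo ${\cal P}\omega_0$. Then $dZ\equiv dY\equiv 0$ and
$$
d\dot w\equiv N\omega_1,\qquad \p_x\,dF_{233}=d\ddot w\equiv N\omega_2+2\dot N\omega_1,\qquad
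d(\p_{t_5}w)\equiv N\,dF_{15}.
$$
From (\ref{I}) we have $9\,dF_{15}\equiv 5\p_x^{-1}\omega_2+(5\p_x^2+15u)\omega_1$. Thus the differential of (\ref{II}) is
\begin{multline*}
N\bigl (5\p_x^{-1}\omega_2+(5\p_x^2+15u)\omega_1\bigr )\\
\equiv 5\p_x^{-1}(N\omega_2+2\dot N\omega_1)+(5\p_x^2+15u)N\omega_1+15(w'+2w\p_x)\omega_1 .
\end{multline*}
The coefficient of $\omega_2$ shows that $N$ commutes with $\p_x$, i.e., $N=\sum_jn_j\p_x^j$ with $n_j'=0$.
The coefficient of $\omega_1$ then gives
$$
[N,u]=w'+2w\p_x+\tfrac23\p_x^{-1}\dot N .
$$
Commuting this with $\p_x$, we obtain
\beq\label{N}
[N,u']=w''+2w'\p_x .
\eeq
For $j\neq 0$ the leading term of $[\p_x^j,u']$ is $ju''\p_x^{j-1}$, and $u''\neq 0$. Therefore (\ref{N}) implies
that $N$ is a differential operator of order at most $2$, and that $w'=n_2u''$. Writing $n=n_2$, we conclude that
\beq\label{wn}
w=nu'+a,\qquad n,a\in {\cal E},\quad n'=a'=0 .
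\eeq

\subsection{The coefficients of the constraint}

It remains to find $n$ and $a$, which so far may depend on $t_3,t_5,\ldots$. Substituting (\ref{wn}) in $Y$ and $Z$, we find
$$
Y-nZ''=-\tfrac{45}{4}n(n^2-1)(u'^2)''-\tfrac{15}{2}a(u'''+12uu')-\tfrac{45}{2}n^2au''' .
$$
Since $r'=\dot u$, we also have
$$
w'r+u\dot w+2wr'=n(ur)''+u(\dot nu'+\dot a)+2a\dot u .
$$
Now apply $\p_x$ to (\ref{II}), apply $n\p_x^3$ to (\ref{I}) and subtract. The terms with $\p_{t_5}u$,
$\ddot u$ and $ur$ cancel, and the result is
\beq\label{last}
\tfrac{45}{4}n(n^2-1)(u'^2)'''=10(\dot n+3a)\dot u'+\alpha_1(uu')'+\alpha_2u''''+\alpha_3u''+\alpha_4u'+\alpha_5,
\eeq
where the $\alpha_i$ do not depend on $x$.

The seven differential polynomials $(u'^2)'''$, $\dot u'$, $(uu')'$, $u''''$, $u''$, $u'$, $1$ are linearly
independent over $\CC$. Their Wronskian in $x$ is therefore a non-zero differential polynomial, and it does not
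vanish on a generic $u$. So all the coefficients in (\ref{last}) are zero. We get $n\in \{0,1,-1\}$ and then $a=0$.
This is the constraint (\ref{weak}) with $c=-n$. In the exceptional cases of Theorem \ref{T3} the function $u$
solves the KdV equation and is not generic. Theorem \ref{T4} is proved.

Relations which involve $u_3,u_4,\ldots$ or time derivatives are not covered by this theorem.

\section{Examples}

\subsection{Soliton and polynomial solutions}

The one-soliton tau-function is
$$
\tau =1+\alpha \,e^{\xi (\bt ,k_1)-\xi (\bt ,-k_2)},\qquad k_1+k_2\neq 0,\quad \alpha \neq 0,-1 .
$$
Its restriction to $\bte =0$ is symmetric in $k_1,k_2$, and the reflection interchanges them. For $k_1\neq k_2$
we get two non-equivalent tau-functions with the same restriction, so both possibilities in Theorem \ref{T1}
occur. These solutions satisfy the relation $w=(k_1-k_2)u$ and are not of type B or C. Hence the
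genericity assumption in Theorem \ref{T4} cannot be dropped.

For the Schur functions we have $s_{\nu}^*=s_{\nu^{\rm T}}$, where $\nu^{\rm T}$ is the transposed partition.
After the shift $x\to x+1$, Theorem \ref{T1} shows that two Schur functions are proportional at $\bte =0$ only if the
partitions are equal or transposed. For this family we recover Wildon's theorem \cite{W08} on the irreducible
characters of the symmetric group which agree on the elements of odd order.

\subsection{The exceptional solutions}

The operator $L=\p_x+\p_x^{-4}$ has $u=w=0$. It satisfies (\ref{weak}) for every $c$, but neither it nor its
reflection is of type B or C.

Next, let ${\cal L}=(\p_x^2+2u(x))^{1/2}$ with an arbitrary $u(x)$, and take $L={\cal L}+{\cal L}^{-4}$ as the
initial condition. Each $B_k$ is a linear combination of the operators $({\cal L}^j)_+$, so ${\cal L}^2$ remains
a differential operator for all times. From $L^2={\cal L}^2+2{\cal L}^{-3}+{\cal L}^{-8}$ we get $B_2={\cal L}^2$
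and $w=0$. However, $L+L^{\dag}=2{\cal L}^{-4}\neq 0$. Thus the case (iv) of Theorem \ref{T3} really occurs,
and the constraint (\ref{i1}) with $c=0$ is not equivalent to its $x$-derivative.

Finally, no finite set of odd times is sufficient in Theorem \ref{T3}. Let ${\cal L}$ be a generic solution of
type B or C, and take the initial condition $L={\cal L}+{\cal L}^{-2M}$ with $M\geq 2$. Then
$(L^k)_+=({\cal L}^k)_+$ for $k\leq 2M$, and $L$ has the same $u$ and $w$ as ${\cal L}$. So (\ref{weak}) holds along the times
$t_1,t_3,\ldots ,t_{2M-1}$, although $L$ is not of type B or C.

\end{document}
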